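\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SharpP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\can}{can}

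\title[Unlabelled graphs and wreath products]{Counting unlabelled graphs with characters of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of unlabelled graphs on $n$ vertices belongs to the complexity class $\SharpP$, answering a question of Pak. The proof expands the trivial representation of $S_n$ in characters induced from iterated wreath products of cyclic groups. The same expansion shows that the number of unlabelled structures with any polynomial-time property belongs to $\GapP$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a combinatorial interpretation, in the sense of complexity theory, for the number $u_n$ of isomorphism classes of simple graphs on $n$ vertices. We obtain it by regarding $u_n$ as one value of an additive function on the representations of $S_n$, and evaluating that function on representations induced from wreath products. We first explain the problem, and then show the method on a small example.

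A function $f:\N\to\N$ belongs to $\SharpP$ if $f(n)$ counts a set of binary strings, of length polynomial in $n$, whose members can be recognised in time polynomial in $n$. (Thus $n$ is always given in unary.) Differences of such functions form the class $\GapP$ \cite{FFK}. Wilf \cite{Wilf} conjectured that $u_n$ cannot be computed in polynomial time. Pak \cite[\S4]{Pak}, who takes membership in $\SharpP$ as the definition of a combinatorial interpretation, posed the open problem of whether $u_n$ belongs to $\SharpP$.

There are two natural approaches, and both stop short. The formula of Redfield and P\'olya (see \cite{HP}) shows that $n!\,u_n$ belongs to $\SharpP$; but neither $\SharpP$ nor $\GapP$ is known to be closed under exact division (see \cite{IP} for closure properties of $\SharpP$). Alternatively one can count canonical representatives of the isomorphism classes. Polynomial-time canonical forms are known for almost all graphs \cite{BES,BK}, but for all graphs the best bound that we know of is Babai's quasipolynomial one \cite{Babai}. We are not aware of an earlier proof even that $u_n$ belongs to $\GapP$.

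\begin{theorem}\label{thm:intro}
The number of unlabelled graphs on $n$ vertices belongs to $\SharpP$. So do the number of unlabelled connected graphs and the number of unlabelled tournaments on $n$ vertices.
\end{theorem}

Our method has a parallel in the work of Crisp and Hill \cite{CH} on Hopf algebras of representations of wreath products. For a group $G$ acting on a set $X$ of graph colourings, they study the additive function
\[
\gamma\longmapsto \dim\Hom_G(\C[X],\gamma)
\]
on representations of $G$. Its value at the regular representation is the number of colourings, and its value at the trivial representation is the number of orbits. Relations in their Hopf algebra then become identities between these counts. We use the same function with $G=S_n$ and with $X$ a set of graphs, and we look for a relation that replaces the trivial representation by representations whose counts are easier to certify.

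For example, let $\zeta_k$ be a faithful character of the cyclic group $C_k$. Then
\begin{equation}\label{eq:four}\tag{$\star$}
\triv_{S_4}=\ind_{C_2\wr C_2}^{S_4}\triv+\ind_{C_4}^{S_4}\zeta_4-\ind_{C_3}^{S_4}\zeta_3 .
\end{equation}
On the $64$ graphs with vertex set $\{1,2,3,4\}$ the group $C_2\wr C_2$ has $19$ orbits, the group $C_4$ has $12$ free orbits, and the group $C_3$ has $20$ free orbits. Hence $u_4=19+12-20=11$. No division occurs, and all three groups are solvable. This matters because orbit representatives for solvable groups can be found in polynomial time, by a theorem of Babai and Luks \cite{BL}.

We prove a version of \eqref{eq:four} for every $n$, with at most $2^{4n}$ terms. It shows that orbit counts of a very general kind belong to $\GapP$. To remove the minus signs we apply the formula only to those graphs on which a certain canonical labelling algorithm fails. These graphs are so rare that their negative contributions can be absorbed by an explicit family of asymmetric graphs.

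Several ingredients have a history. An integral expansion of the trivial representation in monomial ones exists by Brauer's induction theorem, and explicit expansions for general finite groups go back to Snaith \cite{Snaith}. Ours is a monomial form of Cadogan's plethystic inversion formula \cite{Cadogan}, or equivalently of the Koszul duality between the commutative and Lie operads \cite{GK}, with the Lie representations induced from cyclic groups as in \cite{Klyachko}. We give a direct proof. Our labelling algorithm follows the pattern of \cite{BES,BK}, modified to make its failure probability smaller than any prescribed power of $1/n!$.

Here is an outline. Section \ref{sec:trees} introduces the wreath products and proves the general form of \eqref{eq:four}. Section \ref{sec:orbits} deduces the result about $\GapP$, for structures carried by the Young sets of \cite{CH}. Section \ref{sec:graphs} specialises to graphs and proves a more general form of Theorem \ref{thm:intro}.

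\section{Necklace trees and wreath products}\label{sec:trees}

\subsection{Necklace trees}

Throughout the paper $[n]=\{1,\ldots,n\}$, and representations are complex.

\begin{definition}
A \emph{necklace tree} is a finite rooted tree in which every vertex that is not a leaf has at least two children, and these children are cyclically ordered. The one-vertex tree has one leaf. Isomorphisms preserve the root and the cyclic orders. We write $\mathcal T_n$ for the set of isomorphism classes of necklace trees with $n$ leaves, and $e(\tau)$ for the number of edges of $\tau$.
\end{definition}

A tree $\tau\in\mathcal T_n$ has at most $2n-1$ vertices. The group $\Aut\tau$ acts faithfully on the leaves, so a numbering of the leaves makes it a subgroup of $S_n$.

Suppose that the subtrees attached to the root are $\tau_0,\ldots,\tau_{k-1}$, in cyclic order, and that exactly $d$ rotations preserve this sequence of isomorphism classes. Then $\Aut \tau$ is a wreath product:
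\begin{equation}\label{eq:wreath}
\Aut\tau\cong C_d\ltimes\Fun\big(C_d,\ \Aut\tau_0\times\cdots\times\Aut\tau_{k/d-1}\big).
\end{equation}
By induction, $\Aut\tau$ is solvable.

We now define a character of this group. At each non-leaf vertex $v$, number the $k_v$ children by $\Z/k_v\Z$, compatibly with the cyclic order. An automorphism $g$ sends child $a$ of $v$ to child $a+j_v(g)$ of $gv$, for some $j_v(g)$ independent of $a$. We have
\begin{equation}\label{eq:cocycle}
j_v(gh)=j_{hv}(g)+j_v(h).
\end{equation}

\begin{definition}
Let $\sign(g)$ be the sign of the permutation of \emph{all} the vertices of $\tau$ induced by $g\in \Aut\tau$. We put
\[
\chi_\tau(g)\coloneqq\sign(g)\prod_{v\text{ not a leaf}}\exp\big(2\pi i\,j_v(g)/k_v\big).
\]
\end{definition}

By \eqref{eq:cocycle}, $\chi_\tau$ is a homomorphism. To see that it is independent of the numberings, let $O$ be a cycle of $g$ on the non-leaf vertices, of length $a$, and let $v\in O$. Then $\sum_{v'\in O}j_{v'}(g)=j_v(g^a)$, and this is the number of steps through which $g^a$ rotates the children of $v$. Put $\zeta_O(g)=\exp(2\pi i\,j_v(g^a)/k_v)$, and put $\zeta_O(g)=1$ when $O$ is a cycle of leaves. Since $\tau$ has $e(\tau)+1$ vertices,
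\begin{equation}\label{eq:weight}
w(g)\coloneqq\prod_O\big(-\zeta_O(g)\big)=-(-1)^{e(\tau)}\chi_\tau(g),
\end{equation}
where $O$ runs over all cycles of $g$ on the vertices.

\begin{example}\label{ex:four}
There are five necklace trees with four leaves.
\begin{center}
\begin{tabular}{l|c|c|l}
$\tau$ & $e(\tau)$ & $\Aut\tau$ & $\chi_\tau$\\ \hline
$(\bullet\bullet\bullet\,\bullet)$ & $4$ & $C_4$ & faithful\\
$(\bullet\,(\bullet\bullet\bullet))$ & $5$ & $C_3$ & faithful\\
$(\bullet\bullet(\bullet\,\bullet))$ & $5$ & $C_2$ & trivial\\
$(\bullet\,(\bullet\,(\bullet\,\bullet)))$ & $6$ & $C_2$ & trivial\\
$((\bullet\,\bullet)(\bullet\,\bullet))$ & $6$ & $C_2\wr C_2$ & trivial
\end{tabular}
\end{center}
\end{example}

\subsection{An expansion of the trivial representation}

We work in the Hopf algebra of representations of the symmetric groups, which the Frobenius characteristic identifies with the ring of symmetric functions \cite[7.18]{Stanley}. The trivial representation of $S_n$ corresponds to $h_n$. For a character $\chi$ of a subgroup $A\subseteq S_n$, the representation $\ind_A^{S_n}\chi$ corresponds to $\frac1{\#A}\sum_{g\in A}\chi(g)p_g$. Here $p_g$ is the product of the power sums $p_a$ over the cycle lengths $a$ of $g$ on $[n]$.

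\begin{theorem}\label{thm:expansion}
For every $n\geq1$ there is an equality of virtual representations
\[
\triv_{S_n}=\sum_{\tau\in\mathcal T_n}(-1)^{e(\tau)}\ind_{\Aut\tau}^{S_n}\chi_\tau .
\]
\end{theorem}

For $n=4$ the third and fourth trees in Example \ref{ex:four} cancel, and we recover \eqref{eq:four}.

\begin{proof}
In the ring $\C[[p_1,p_2,\ldots]]$ define
\[
Z_\tau\coloneqq\frac1{\#\Aut\tau}\sum_{g\in\Aut\tau}w(g)\,p_g\qquad\text{and}\qquad Z\coloneqq\sum_{n\geq1}\sum_{\tau\in\mathcal T_n}Z_\tau,
\]
where $p_g$ records the cycles of $g$ on the leaves. By \eqref{eq:weight}, we must prove that $Z=-\sum_{n\geq1}h_n$. Write $f\mapsto f^{(d)}$ for the continuous $\C$-algebra endomorphism that sends each $p_a$ to $p_{da}$.

The one-vertex tree contributes $-p_1$ to $Z$. Now fix $k\geq2$. The trees whose root has $k$ children correspond to the rotation orbits of sequences $\mathbf t=(\tau_a)_{a\in\Z/k\Z}$ of isomorphism classes. Let $C_{\mathbf t}\subseteq\Z/k\Z$ be the stabiliser of $\mathbf t$. For $j\in C_{\mathbf t}$, let $Z_{\mathbf t,j}$ be the average of $w(g)p_g$ over those automorphisms that rotate the children of the root through $j$ steps. The orbit of $\mathbf t$ has $k/\#C_{\mathbf t}$ elements, and each $j\in C_{\mathbf t}$ comes from the same number of automorphisms. These trees therefore contribute
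\begin{equation}\label{eq:root}
\frac1k\sum_{j\in\Z/k\Z}\ \sum_{\mathbf t\text{ fixed by }j}Z_{\mathbf t,j}.
\end{equation}

Let $j$ have order $d$. An automorphism $g$ that rotates the children of the root through $j$ steps is an arbitrary family of isomorphisms $\tau_a\to\tau_{a+j}$. If $g$ is chosen uniformly, then the restrictions of $g^d$ to $\tau_0,\ldots,\tau_{k/d-1}$ are independent and uniform in the respective automorphism groups. The cycles of these restrictions correspond bijectively to the cycles of $g$ other than the root. This correspondence multiplies lengths by $d$ and preserves the numbers $\zeta_O$. The root contributes the factor $-\exp(2\pi ij/k)$ to $w(g)$, and so
\[
Z_{\mathbf t,j}=-\exp(2\pi ij/k)\prod_{a=0}^{k/d-1}Z_{\tau_a}^{(d)}.
\]
The sequences fixed by $j$ are parametrised by arbitrary choices of $\tau_0,\ldots,\tau_{k/d-1}$, and the primitive $d$th roots of unity sum to $\mu(d)$. Substituting in \eqref{eq:root} and summing over $k$, we find
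\[
Z=-p_1-\sum_{k\geq2}\frac1k\sum_{d\mid k}\mu(d)\big(Z^{(d)}\big)^{k/d}.
\]
The missing summand $k=1$ would be $Z$ itself. Hence, with $\Lambda=\log(1-Z)$,
\[
p_1=-\sum_{d\geq1}\frac{\mu(d)}d\sum_{m\geq1}\frac{(Z^{(d)})^m}{m}=\sum_{d\geq1}\frac{\mu(d)}d\,\Lambda^{(d)}.
\]
Applying the operator $f\mapsto\sum_{a\geq1}f^{(a)}/a$ to both sides gives $\sum_a p_a/a=\Lambda$. Therefore $1-Z=\exp(\sum_ap_a/a)=\sum_{n\geq0}h_n$.
\end{proof}

\section{Orbit counts associated to Young sets}\label{sec:orbits}

\subsection{Reduction to solvable groups}

It will be useful to allow a twist by signs in our orbit counts.

\begin{definition}
A \emph{sign rule} on a finite $S_n$-set $X$ is a function $\eta:S_n\times X\to\{\pm1\}$ with $\eta(gh,x)=\eta(g,hx)\eta(h,x)$. It restricts to a character $\eta_x=\eta(\,\cdot\,,x)$ of the stabiliser of each $x\in X$. We let $u(X,\eta)$ be the number of orbits $S_nx$ for which $\eta_x$ is trivial.
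\end{definition}

For the constant rule $\eta=1$, this is the number of all orbits.

\begin{proposition}\label{prop:orbits}
For $\tau\in\mathcal T_n$, let $u_\tau(X,\eta)$ be the number of $(\Aut\tau)$-orbits of points $x\in X$ such that $\eta_x$ and $\chi_\tau$ agree on the stabiliser of $x$ in $\Aut\tau$. Then
\[
u(X,\eta)=\sum_{\tau\in\mathcal T_n}(-1)^{e(\tau)}u_\tau(X,\eta).
\]
\end{proposition}

\begin{proof}
Let $V$ be the representation of $S_n$ with basis $\{b_x\ |\ x\in X\}$ and action $gb_x=\eta(g,x)b_{gx}$. The restriction of $V$ to a subgroup $A$ is the direct sum, over the orbits $Ax$, of the representations $\ind_{A_x}^A\eta_x$. For a one-dimensional character $\chi$ of $A$, Frobenius reciprocity thus shows that $\dim\Hom_{S_n}(V,\ind_A^{S_n}\chi)$ is the number of orbits $Ax$ with $\eta_x=\chi$ on $A_x$. Now apply the additive function $\gamma\mapsto\dim\Hom_{S_n}(V,\gamma)$ to Theorem \ref{thm:expansion}.
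\end{proof}

\subsection{Membership in $\GapP$}

We say that a function, or a family of sets, is \emph{efficient} if it can be computed, or its members recognised, in polynomial time. We shall use the following standard facts. If $a(n,y)$ is an efficient function with values in $\N$, and $y$ ranges over the strings of some polynomial length, then $\sum_ya(n,y)$ belongs to $\SharpP$. The class $\SharpP$ is closed under sums, under products, and under changes to finitely many values.

We also need two results of Babai and Luks \cite{BL}. The first builds on \cite{Luks} and on the polynomial bound of P\'alfy and Wolf for the order of a primitive solvable group.

\begin{theorem}[Babai--Luks]\label{thm:BL}
\begin{enumerate}[\rm(1)]
\item Given generators of a solvable permutation group $A$ on a finite set $\Omega$, and a function $F:\Omega\to[q]$, one can compute in polynomial time generators of the stabiliser $A_F$, and an element $\can_A(F)$ of the orbit $AF$ that does not change when $F$ is replaced by another element of that orbit.
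\item Given a graph on $k$ vertices, coloured by elements of $[k]$, one can compute in time $2^{O(k)}$ a canonical form, an isomorphism onto that form, and generators of the automorphism group.
\end{enumerate}
\end{theorem}

The bound proved in \cite{BL} for canonical forms of graphs is $\exp(k^{1/2+o(1)})$. Part (2) follows because colours can be encoded with $O(k)$ extra vertices, and generators can be found by repeatedly individualising vertices.

A \emph{Young set} \cite{CH} is an endofunctor $Y$ of the category of finite sets and injections that preserves the empty set and intersections. Examples are the functors of $k$-element subsets and of $k$-tuples. We need only the resulting $S_n$-sets $Y_n\coloneqq Y_{[n]}$, and we call $Y$ \emph{efficient} if $Y_n$ can be listed, and the action of a permutation on it computed, in time polynomial in $n$. Elements of $\Fun(Y_n,[q])$ are labelled structures, and their $S_n$-orbits are unlabelled structures.

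\begin{theorem}\label{thm:gap}
Fix an efficient Young set $Y$ and an integer $q\geq 1$. Let $X_n\subseteq\Fun(Y_n,[q])$ be an efficient family of $S_n$-invariant sets, with an efficient sign rule $\eta$. Then there is an efficient function $a(y,F)\in\{-1,0,1\}$, which vanishes unless $F\in X_n$, such that
\[
u(X_n,\eta)=\sum_{y\in\{0,1\}^{4n}}\ \sum_{F\in \Fun(Y_n,[q])}a(y,F)\qquad(n\geq1).
\]
In particular $u(X_n,\eta)$ belongs to $\GapP$.
\end{theorem}

\begin{proof}
Encode necklace trees by bracket words, as follows. A leaf has code $()$. For any other tree, list the codes of the subtrees at the root in cyclic order, take the lexicographically least rotation of this list, and enclose it in a pair of brackets. Two trees have the same code if and only if they are isomorphic. A tree in $\mathcal T_n$ has a code of length at most $4n-2$, and we pad it with closing brackets to a string $y$ of length $4n$. Such strings can be recognised in polynomial time.

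The code determines a plane drawing of $\tau$, and hence numberings of the leaves and of the children of each vertex. At each non-leaf vertex take the least positive rotation that preserves the list of codes of the children, and let it permute the corresponding plane subtrees. By \eqref{eq:wreath} these automorphisms generate $A=\Aut\tau\subseteq S_n$. The value $\chi_\tau(g)$ is a root of unity whose argument, divided by $2\pi$, is an efficiently computable rational number modulo $1$.

The solvable group $A$ acts faithfully on $\Omega=[n]\sqcup Y_n$. We extend each $F$ to $\Omega$ by a constant and apply Theorem \ref{thm:BL}(1). Put $a(y,F)=(-1)^{e(\tau)}$ if all of the following hold:
\begin{enumerate}[\rm(i)]
\item $y$ is the padded code of a tree $\tau\in\mathcal T_n$;
\item $F\in X_n$ and $F=\can_A(F)$;
\item $\eta_F$ and $\chi_\tau$ agree on the generators of $A_F$.
\end{enumerate}
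Otherwise put $a(y,F)=0$. For the code $y$ of $\tau$ we have $\sum_Fa(y,F)=(-1)^{e(\tau)}u_\tau(X_n,\eta)$, so the formula follows from Proposition \ref{prop:orbits}.
\end{proof}

\begin{examples}
The numbers of isomorphism classes of posets, of semigroups, and of $k$-uniform hypergraphs (for fixed $k$) on $n$ points all belong to $\GapP$. The proof is unchanged if $X_n$ depends on an additional input. So the number of unlabelled graphs with $n$ vertices and $m$ edges belongs to $\GapP$ as a function of $n$ and $m$.
\end{examples}

\section{Unlabelled graphs}\label{sec:graphs}

From now on $Y_n$ is the set of two-element subsets of $[n]$ and $q=2$, so our structures are the graphs with vertex set $[n]$. We write $\Gamma(v)$ for the set of neighbours of $v$ in $\Gamma$, and we put
\[
N=\tbinom n2\qquad\text{and}\qquad L=\lfloor\log_2n\rfloor .
\]
Finitely many values of a function do not affect its membership in $\SharpP$, so we assume throughout that $n$ is large in terms of the fixed constants.

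\subsection{Tame graphs}

Fix an integer $K\geq1$, and put $r=192(K+2)$. Given a graph $\Gamma$ and a tuple $t=(t_0,\ldots,t_r)$ of vertices, define
\begin{gather*}
S_0=\Gamma(t_0),\qquad B=[n]\setminus S_0,\\
S_j=S_{j-1}\cap\Gamma(t_j),\qquad A_j=S_{j-1}\setminus\Gamma(t_j)\qquad(1\leq j\leq r).
\end{gather*}
The sets $A_1,\ldots,A_r,B$ are pairwise disjoint. We try to tell the vertices apart in two stages.

The \emph{first label} of a vertex $v\in B$ is the vector $\big(\#(\Gamma(v)\cap A_j)\big)_{1\leq j\leq r}$. Let $U$ be the set of vertices in $B$ whose first label is shared by no other vertex in $B$. We order $U$ lexicographically by first labels.

The \emph{second label} of a vertex $v\notin U$ is the set $\Gamma(v)\cap U$, written as a binary string using this order. Let $R$ be the set of vertices outside $U$ whose second label is shared by another vertex outside $U$.

\begin{definition}
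The tuple $t$ \emph{works} for $\Gamma$ if $\#R\leq3rL$. The graph $\Gamma$ is \emph{tame} if some tuple works for it, and \emph{wild} otherwise. We write $\mathcal W_n$ for the set of wild graphs on $[n]$.
\end{definition}

\begin{lemma}\label{lem:tame}
The class of tame graphs is efficient and closed under isomorphism. For a tame graph $\Gamma$, one can compute in polynomial time a canonical form $\can(\Gamma)$ and generators of $\Aut\Gamma$.
\end{lemma}

\begin{proof}
There are $n^{r+1}$ tuples, and the constructions above are efficient and commute with isomorphisms. This proves the first assertion.

Suppose that $t$ works. Number the vertices of $U$ in the order of their first labels, and then the other vertices outside $R$ in the order of their second labels. To each vertex of $R$ attach the set of numbers of its neighbours outside $R$, and colour it by the lexicographic rank of this set among those that occur. The group $H_t$ of automorphisms of the coloured graph on $R$ becomes a subgroup of $\Aut\Gamma$ when its elements are extended by the identity.

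Complete the numbering using any isomorphism from this coloured graph onto its canonical form. Call the resulting permutations of $[n]$ \emph{adapted} to $(\Gamma,t)$. They form a coset $\pi_tH_t$. Since $\#R=O(\log n)$, Theorem \ref{thm:BL}(2) finds $\pi_t$ and generators of $H_t$ in time polynomial in $n$. The graph $\pi_t\Gamma$ depends only on the isomorphism class of the pair $(\Gamma,t)$. So the lexicographically least of the graphs $\pi_t\Gamma$, over all working tuples, is a canonical form $\can(\Gamma)$.

Let $T$ be the set of working tuples with $\pi_t\Gamma=\can(\Gamma)$, and fix $s\in T$. For each $t\in T$ the permutation $\pi_t^{-1}\pi_s$ is an automorphism of $\Gamma$. Conversely, if $g\in\Aut\Gamma$ then $t=gs$ lies in $T$, and $\pi_tg$ is adapted to $(\Gamma,s)$. Thus $g\in\pi_t^{-1}\pi_sH_s$. Hence $\Aut \Gamma$ is generated by $H_s$ and the elements $\pi_t^{-1}\pi_s$.
\end{proof}

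\subsection{Counting wild graphs}

An upper bound on $\#\mathcal W_n$ is not enough for our purposes. We need the gap between the bound and the true value to belong to $\SharpP$.

\begin{proposition}\label{prop:wild}
Let $D(n)=2^{N-KnL}$. There is a function in $\SharpP$ that equals $D(n)-\#\mathcal W_n$ for all large $n$.
\end{proposition}

We prove this by covering $\mathcal W_n$ with sets whose sizes we know exactly. Say that a vertex $v\notin S$ \emph{splits} a set $S\subseteq[n]$ if
\[
\tfrac14\#S\leq\#(\Gamma(v)\cap S)\leq\tfrac34\#S.
\]

\begin{definition}
An \emph{obstruction} is a datum of one of the following three types.
\begin{enumerate}[\rm(I)]
\item A set $S\subseteq[n]$ with $\sqrt n\leq\#S\leq7n/8$. A graph \emph{satisfies} this obstruction if no vertex outside $S$ splits $S$.
\item Disjoint sets $A_1,\ldots,A_r\subseteq[n]$, each of size at least $\sqrt n$, together with $\lceil n/48\rceil$ disjoint pairs of vertices outside these sets. A graph satisfies this obstruction if, for each pair and each $j$, the two vertices of the pair have equally many neighbours in $A_j$.
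\item A set $U\subseteq[n]$ with $\#U\geq n/16$, together with $rL$ disjoint pairs of vertices outside $U$. A graph satisfies this obstruction if the two vertices of each pair have the same neighbours in $U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:find}
Given a wild graph $\Gamma$, one can compute in polynomial time an obstruction $c(\Gamma)$ that it satisfies.
\end{lemma}

\begin{proof}
All choices below are made by taking least elements. We choose a tuple greedily. First look for a vertex $t_0$ that splits $\{1,\ldots,\lceil n/2\rceil\}$. If there is none, this set is an obstruction of type (I) satisfied by $\Gamma$. Otherwise $\#S_0\geq n/8$ and $\#B\geq n/8$.

For $j=1,\ldots,r$ in turn, look for a vertex $t_j$ that splits $S_{j-1}$. As long as we succeed, both $S_j$ and $A_j$ have at least $n/(8\cdot4^j)\geq\sqrt n$ elements. Every $S_j$ lies in $S_0$, so has at most $7n/8$ elements. A failure therefore gives an obstruction of type (I).

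Suppose that the tuple $t$ is completed. Note that a set of size $m$ that is partitioned into blocks of size at least two contains at least $m/3$ disjoint pairs, each lying within a block. If $\#U<n/16$, then more than $n/16$ vertices of $B$ share their first label with another vertex of $B$. We get $\lceil n/48\rceil$ disjoint pairs with equal first labels, and these form an obstruction of type (II) with $A_1,\ldots,A_r$.

If $\#U\geq n/16$, we use the fact that $t$ does not work, so that $\#R>3rL$. We get $rL$ disjoint pairs with equal second labels, and these form an obstruction of type (III) with $U$.
\end{proof}

\begin{lemma}\label{lem:count}
The number $b(c)$ of graphs on $[n]$ that satisfy an obstruction $c$ is an efficient function of $c$, and $b(c)\leq 2^{N-(K+2)nL}$.
\end{lemma}

\begin{proof}
We compute the probability $b(c)/2^N$ for a uniformly random graph. In each case the individual conditions involve disjoint sets of potential edges, and so they are independent.

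For type (I), with $s=\#S$, the probability is
\[
\Big(2^{-s}\sum_{|i-s/2|>s/4}\tbinom si\Big)^{n-s}\leq\big(2e^{-\sqrt n/8}\big)^{n/8},
\]
by Hoeffding's inequality \cite{Hoeffding}. For type (II), with $a_j=\#A_j$, it is
\[
\prod_{j=1}^r\Big(4^{-a_j}\tbinom{2a_j}{a_j}\Big)^{\lceil n/48\rceil}\leq\prod_{j=1}^r a_j^{-n/96}\leq n^{-rn/192},
\]
since $4^{-a}\binom{2a}a\leq a^{-1/2}$. For type (III) it is $2^{-rL\cdot\#U}\leq2^{-rnL/16}$. The exact expressions are efficient, and each of the bounds is at most $2^{-(K+2)nL}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wild}]
Encode an obstruction by recording its type and, for each vertex, its partner and the index of the set containing it, if these exist. This takes $n\log_2n+O(n)$ bits, which we pad to length $2nL$. If a string $c$ of this length encodes no obstruction, we declare that no graph satisfies it and put $b(c)=0$.

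Let $Q_n$ be the set of pairs $(c,\Gamma)$ such that $\Gamma$ satisfies $c$, with the pairs $(c(\Gamma),\Gamma)$ for $\Gamma\in\mathcal W_n$ removed. By Lemmas \ref{lem:tame} and \ref{lem:find}, the family $Q_n$ is efficient and $\#Q_n=\sum_cb(c)-\#\mathcal W_n$. Therefore
\[
D(n)-\#\mathcal W_n=\#Q_n+\sum_{c\in\{0,1\}^{2nL}}\big(2^{N-(K+2)nL}-b(c)\big).
\]
By Lemma \ref{lem:count} each summand is efficient and nonnegative.
\end{proof}

\subsection{Membership in $\SharpP$}

For a class $\mathcal C$ of graphs, we write $\mathcal C_n$ for the set of its members with vertex set $[n]$.

\begin{theorem}\label{thm:main}
Let $\mathcal E\subseteq\mathcal C$ be efficient classes of graphs, both closed under isomorphism, and let $\eta$ be an efficient sign rule on the sets $\mathcal C_n$. Suppose that $u(\mathcal E_n,\eta)$ is an efficient function of $n$, and that for some constant $K_0\in\N$ it is at least $2^{N-K_0nL}$ for all large $n$. Then $u(\mathcal C_n,\eta)$ belongs to $\SharpP$.
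\end{theorem}

\begin{proof}
Take $K=K_0+1$ in the definition of tameness. Divide $\mathcal C_n\setminus\mathcal E_n$ into its tame part $\mathcal C_n'$ and its wild part $\mathcal C_n''$. Both are efficient and $S_n$-invariant, and
\[
u(\mathcal C_n,\eta)=u(\mathcal E_n,\eta)+u(\mathcal C_n',\eta)+u(\mathcal C_n'',\eta).
\]
Let $a(y,\Gamma)$ be the function that Theorem \ref{thm:gap} provides for the family $\mathcal C''_n$. It vanishes unless $\Gamma$ is wild, and so
\begin{equation}\label{eq:final}
\begin{aligned}
u(\mathcal C_n,\eta)={}&\big(u(\mathcal E_n,\eta)-2^{4n}D(n)\big)+u(\mathcal C'_n,\eta)\\
&+\sum_{y\in\{0,1\}^{4n}}\ \sum_{\Gamma\in\mathcal W_n}\big(a(y,\Gamma)+1\big)+2^{4n}\big(D(n)-\#\mathcal W_n\big).
\end{aligned}
\end{equation}

We check that each of the four terms belongs to $\SharpP$, for large $n$. The first is efficient, and it is nonnegative because $2^{4n}D(n)\leq2^{N-K_0nL}$ when $L\geq4$. The second counts the graphs $\Gamma\in\mathcal C'_n$ such that $\Gamma=\can(\Gamma)$ and $\eta_\Gamma$ is trivial on generators of $\Aut\Gamma$. These graphs can be recognised in polynomial time by Lemma \ref{lem:tame}. The third is a sum of efficient nonnegative terms over an efficient family. The fourth belongs to $\SharpP$ by Proposition \ref{prop:wild}.
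\end{proof}

\begin{corollary}\label{cor:connected}
Let $\mathcal C$ be an efficient class of graphs that is closed under isomorphism and contains every connected graph. Then $u(\mathcal C_n,\eta)$ belongs to $\SharpP$ for every efficient sign rule $\eta$.
\end{corollary}

\begin{proof}
We construct a suitable class $\mathcal E$. For $L\geq4$, put $s=L+2$ and $M=n-s-2$. Consider graphs with vertices $z,z',a_1,\ldots,a_s,b_1,\ldots,b_M$ and the following edges:
\begin{enumerate}[\rm(i)]
\item the edge $zz'$, and the edges $z'a_i$ for all $i$;
\item the path $a_1a_2\cdots a_s$, and the edge $a_2a_4$;
\item edges joining $b_i$ to the $i$th subset of $\{a_1,\ldots,a_s\}$, in the lexicographic list of subsets with at least two elements;
\item an arbitrary set of edges among $b_1,\ldots,b_M$.
\end{enumerate}
There are enough subsets in (iii), since $2^s-s-1\geq n$. All of these graphs are connected. Let $\mathcal E$ consist of the graphs isomorphic to one of them.

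The names of the vertices can be recovered from the unlabelled graph in polynomial time. Indeed, $z$ is the only vertex of degree one, $z'$ is its neighbour, and the $a_i$ are the other neighbours of $z'$. The $a_i$ span a triangle with attached paths of the distinct lengths $1$, $0$ and $s-4$, and this determines their order. Each $b_i$ is then determined by its neighbours among the $a_j$.

It follows that $\mathcal E$ is efficient, that its members have no nontrivial automorphisms, and that different choices in (iv) give non-isomorphic graphs. Thus $u(\mathcal E_n,\eta)=2^{\binom M2}$. Since $N-\binom M2\leq(s+2)n\leq2nL$, Theorem \ref{thm:main} applies with $K_0=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
For graphs and connected graphs, take $\eta=1$ in Corollary \ref{cor:connected}. For tournaments, let $\mathcal C$ be the class of all graphs, and let $\eta(g,\Gamma)=(-1)^m$, where $m$ is the number of edges $\{i,j\}$ of $\Gamma$ with $i<j$ and $g(i)>g(j)$. This is an efficient sign rule. The number $u(\mathcal C_n,\eta)$ counts the unlabelled graphs in which no automorphism reverses an odd number of edges. By the theorem of Royle, Praeger, Glasby, Freedman and Devillers \cite{RPGFD}, this equals the number of unlabelled tournaments on $n$ vertices.
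\end{proof}

\begin{remark}
Theorem \ref{thm:intro} is a statement about complexity. The objects counted in \eqref{eq:final} are not all graphs, and the polynomial bounding the time needed to recognise them has large degree. The theorem does not give a polynomial-time canonical form for all graphs, and it does not decide Wilf's conjecture. For classes that are too sparse to satisfy the hypothesis of Theorem \ref{thm:main}, such as the graphs with $n$ vertices and $2n$ edges, our method gives only membership in $\GapP$.
\end{remark}

\end{document}
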